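\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\D}{\varDelta}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A Necessary and Sufficient Condition for\\ Uniform Local Asymptotics of L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when the local one-big-jump approximation is uniform in a linear space-time region. Let $X$ be a L\'evy process with L\'evy measure $\nu$ and sublinear natural scale $b$, and put $f(x)=\nu((x,x+\delta])$. We prove that
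\[
\lim_{t\to\infty}\sup_{x\ge\theta t}\sup_{|y|\le Kb(x)}\sup_{0<s\le t}
\bigg|\frac{\PP\big(X_s\in(x-y,x-y+\delta]\big)}{s f(x)}-1\bigg|=0
\]
for all $\theta>0$ and $K\ge0$ if and only if $f$ is insensitive to shifts of size $b$ and
\[
\lim_{K\to\infty}\limsup_{x\to\infty}\frac{x}{f(x)}\int_{\{|y|>Kb(x),\,y\le x/2\}}f(x-y)\,\nu(dy)=0 .
\]
This removes the moment, monotonicity and class assumptions of Wu and Xu [arXiv:2608.11637]. The criterion extends to time horizons of at most linear growth and to random walks. It fails for the horizons $x^p$ with $1<p<2$.

\bigskip
\noindent{\it MSC 2020 subject classifications:} 60G51, 60F10, 60G50.

\smallskip
\noindent{\it Keywords and phrases:} Big-jump domain, L\'evy process, local large deviation, insensitivity.
\end{abstract}

\section{Introduction}

A sum of heavy-tailed random variables usually reaches a distant level through a single summand. For a random walk $S$, the local form of this principle is
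\begin{equation}\label{eq:rw}
\PP(S_n\in x+\D_\delta)\sim n\,\PP(S_1\in x+\D_\delta),\qquad x+\D_\delta=(x,x+\delta].
\end{equation}
For fixed $n$, this relation belongs to the theory of local subexponentiality of Asmussen et al.\ \cite{AFK}. The harder question is how fast $n$ may grow with $x$. The linear region $x\ge\theta n$ is of particular interest, since it arises whenever a process with negative drift is centered.

For tail probabilities, the range of validity was studied by Nagaev \cite{Nagaev}, Pinelis \cite{Pinelis} and Rozovskii \cite{Rozovskii}, among others. For local probabilities, Denisov et al.\ \cite[Theorem 2.1]{DDS} gave general sufficient conditions in terms of four auxiliary sequences. Their Corollary~2.1 covers the linear region under a moment assumption, insensitivity and regularity of the local mass. Sharper results are available in stable domains of attraction, under assumptions of regular-variation type; see Berger \cite{Berger} and Berger et al.\ \cite{BBY}.

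For a L\'evy process $X$ with L\'evy measure $\nu$, the counterpart of \eqref{eq:rw} is
\begin{equation}\label{eq:levy}
\PP(X_s\in x+\D_\delta)\sim s\,\nu(x+\D_\delta).
\end{equation}
At a fixed time, the tail version goes back to Embrechts et al.\ \cite{EGV}. Local versions were obtained by Watanabe and Yamamuro \cite{WY} on the half-line, and by Matsui and Watanabe \cite{MW} on the line under monotonicity assumptions. Kaleta and Sztonyk \cite{KS} treated densities over bounded time intervals. The work closest to ours is that of Wu and Xu \cite[Theorem 1.3]{WX}, which has since been applied to excursions \cite{WX2}. They proved that \eqref{eq:levy} is uniform in $s\le t$, $x\ge\theta t$ and $\delta\ge\delta_0$, and stable under shifts of the order of a natural scale $b$. They assume that $X$ is centered, that $\nu(x+\D_\delta)$ is insensitive to such shifts, and that for some $\alpha\in(1,2]$ and all $\delta>0$:
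\begin{itemize}
\item $\EE[(X_1^+)^\alpha]<\infty$ and $\liminf_{t\to\infty}b(t)/t^{1/\alpha}>0$;
\item $\nu(x+\D_\delta)$ is almost decreasing in $x$;
\item $x^\alpha\nu(x+\D_\delta)$ is either a subexponential function or O-regularly varying.
\end{itemize}

We replace these three assumptions by one integral condition on $\nu$. Together with insensitivity, this condition is necessary as well as sufficient. To our knowledge, no such characterization was known in the linear region, either for L\'evy processes or for random walks.

\subsection{Main results}

Let $X$ be a real L\'evy process with generating triplet $(\gamma,\sigma^2,\nu)$, relative to the truncation $\ind_{\{|y|\le1\}}$. No moment is assumed. Fix $\delta\in(0,\infty)$, put
\[
f(x):=\nu(x+\D_\delta),
\]
and assume that $f(x)>0$ for all large $x$. We study \eqref{eq:levy} for times $s$ up to a multiple of a horizon $T(x)$. The first condition only fixes the setting.

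\begin{condition}\label{cond:setting}
The functions $T,b:(0,\infty)\to(0,\infty)$ have the following properties.
\begin{enumerate}
\item[(1)] {\rm(Horizon)} $T(x)$ is non-decreasing and $T(x)/x$ is non-increasing.
\item[(2)] {\rm(Natural scale)} $b$ is non-decreasing, $b(2x)=O(b(x))$, $b(x)=o(x)$, and
\[
\lim_{K\to\infty}\limsup_{x\to\infty}\PP\big(|X_{T(x)}|>Kb(x)\big)=0 .
\]
\end{enumerate}
\end{condition}

The linear region corresponds to $T(x)=x$. In this case every scale allowed in \cite{WX} satisfies (2), after a change on a bounded interval. If $X$ is centered, then $b(x)=\EE|X_{T(x)}|$ satisfies (2) for every horizon, because $t\mapsto\EE|X_t|$ is non-decreasing, subadditive and $o(t)$. If the variance is also finite, we may take $b=\sqrt T$.

The second condition is the criterion.

\begin{condition}\label{cond:main}
The L\'evy measure has the following two properties.
\begin{enumerate}
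\item[\rm(I)] {\rm(Insensitivity)} $\displaystyle\lim_{x\to\infty}\sup_{|y|\le b(x)}\Big|\frac{f(x-y)}{f(x)}-1\Big|=0$.
\item[\rm(J)] {\rm(Two jumps)} $\displaystyle\lim_{K\to\infty}\limsup_{x\to\infty}J_K(x)=0$, where
\[
J_K(x):=\frac{T(x)}{f(x)}\int_{\{|y|>Kb(x),\,y\le x/2\}}f(x-y)\,\nu(dy).
\]
\end{enumerate}
\end{condition}

The quantity $J_K(x)$ compares two ways of reaching $x$ in time $T(x)$: by one jump, or by two jumps that both exceed the natural scale in modulus. Property (J) is a relative of the truncation condition (4) in \cite{DDS}, and of the convolution condition in \cite{KS}. The truncation condition must hold at every level above the truncation height, and it is combined with a separate small-steps condition. In contrast, $J_K(x)$ concerns the level $x$ alone, and no small-steps condition will be needed.

The next example shows that (J) does not follow from (I), and that it does not force $f$ to be almost decreasing. Here $f$ is called \textsl{almost decreasing} if $\sup_{z\ge x}f(z)=O(f(x))$.

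\begin{example}\label{ex:osc}
Let $p>2$, $T(x)=x$ and $b(x)=\sqrt x$, and let $X$ be centered with
\[
\nu(dy)=y^{-6+\sin\log y}\,\ind_{\{y>1\}}\,dy+|y|^{-1-p}\,\ind_{\{y<-1\}}\,dy .
\]
On the right half-line the logarithmic derivative of the density is $O(y^{-1}\log y)$. Hence (I) holds, and $f(x-y)\asymp f(x)$ for $|y|\le x/\log x$. For all $y\le x/2$ we have $f(x-y)=O(x^{-5})=O(x^2f(x))$. Therefore
\[
J_K(x)=O\Big(x\,\nu\big(|y|>K\sqrt x\big)+x^3\,\nu\big(|y|>x/\log x\big)\Big),
\]
and (J) holds if $p>3$. Now let $x\to\infty$ along $\sin\log x=-1$. Then $f(z)\asymp x^2f(x)$ for $|z-e^\pi x|\le x/\log x$, so $f$ is not almost decreasing. These values of $z=x-y$ also give $J_K(x)\ge c\,x^{3-p}/\log x$ for some $c>0$. Thus (J) fails if $2<p<3$, although the positive jumps are unchanged.
\end{example}

\begin{theorem}\label{thm:main}
Under Condition~\ref{cond:setting}, the following statements are equivalent.
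\begin{enumerate}
\item[\rm(a)] For all $C>0$ and $K\ge0$,
\begin{equation}\label{eq:main}
\lim_{x\to\infty}\sup_{0<s\le CT(x)}\sup_{|y|\le Kb(x)}
\bigg|\frac{\PP(X_s\in x-y+\D_\delta)}{s\,\nu(x+\D_\delta)}-1\bigg|=0 .
\end{equation}
\item[\rm(b)] {\rm(I)} and {\rm(J)} hold.
\item[\rm(c)] {\rm(I)} holds and $\displaystyle\limsup_{x\to\infty}\frac{\PP(X_{T(x)}\in x+\D_\delta)}{T(x)f(x)}\le1$.
\end{enumerate}
\end{theorem}

The theorem concerns a single window length, so it also applies to lattice processes. When all lengths are considered together, it characterizes the conclusion of \cite[Theorem 1.3]{WX}.

\begin{corollary}\label{cor:windows}
Let Condition~\ref{cond:setting} hold with $T(x)=x$, and let $\nu(x+\D_\delta)$ be eventually positive for each $\delta>0$. Then
\begin{equation}\label{eq:windows}
\lim_{t\to\infty}\sup_{x\ge\theta t}\sup_{|y|\le Kb(x)}\sup_{\delta\in[\delta_0,\infty]}\sup_{0<s\le t}
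\bigg|\frac{\PP(X_s\in x-y+\D_\delta)}{s\,\nu(x+\D_\delta)}-1\bigg|=0
\end{equation}
for all $\theta,\delta_0>0$ and $K\ge0$ if and only if {\rm(I)} holds for every $\delta>0$ and {\rm(J)} holds for $\delta=1$.
\end{corollary}

The following test for (J) is easy to apply.

\begin{corollary}\label{cor:test}
Assume Condition~\ref{cond:setting} and {\rm(I)}, and let $f$ be almost decreasing. Then {\rm(J)}, and hence \eqref{eq:main}, holds in each of the following cases:
\begin{enumerate}
\item[(1)] $f(x/2)=O(f(x))$;
\item[(2)] for some $\alpha>0$ we have $T(x)=O(b(x)^\alpha)$, and $k(x):=x^\alpha f(x)$ satisfies
\[
\int_1^{x/2}k(w)k(x-w)\,dw=O(k(x)).
\]
\end{enumerate}
\end{corollary}

The O-regularly varying case of \cite{WX} falls under (1), and the subexponential case falls under (2). So their theorem follows from ours. The inclusion is strict, by Example~\ref{ex:osc} with $p>3$. It is also strict among regularly varying measures. Indeed, by (1), the limit \eqref{eq:windows} holds with $b(x)=\EE|X_x|$ for a centered process with $\nu(dy)=(y\log y)^{-2}\ind_{\{y>2\}}dy$. This process has $\EE[(X_1^+)^\alpha]=\infty$ for every $\alpha>1$.

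The necessity of (I) in Theorem~\ref{thm:main} uses the shift $y$ in \eqref{eq:main}. For processes with a Gaussian part and finite variance, the unshifted relation already forces the whole criterion. We make no such claim for other processes.

\begin{corollary}\label{cor:gauss}
Let $X$ be centered, with finite variance and $\sigma>0$. Let $T$ be a horizon and $b=\sqrt T$. Then \eqref{eq:main} holds with $K=0$ for all $C>0$ if and only if {\rm(I)} and {\rm(J)} hold.
\end{corollary}

The same criterion applies in discrete time.

\begin{theorem}\label{thm:rw}
Let $S$ be a random walk with step law $F$, and let $X$ be the compound Poisson process whose L\'evy measure $\nu$ is the restriction of $F$ to $\RR\setminus\{0\}$. Assume Condition~\ref{cond:setting} for $X$, with $T(x)\ge1$ for large $x$. Then {\rm(I)} and {\rm(J)} hold if and only if, for all $C\ge1$ and $K\ge0$,
\[
\lim_{x\to\infty}\sup_{1\le n\le CT(x)}\sup_{|y|\le Kb(x)}
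\bigg|\frac{\PP(S_n\in x-y+\D_\delta)}{n\,F(x+\D_\delta)}-1\bigg|=0 .
\]
\end{theorem}

Take $T(x)=x$ and $b(x)=x^{1/\alpha}$. Then Theorem~\ref{thm:rw} and Corollary~\ref{cor:test} contain \cite[Corollary 2.1]{DDS} for every finite window.

We end with two examples on the role of the horizon. The first shows the use of sublinear horizons. The second shows that the growth restriction on $T$ cannot be dropped.

\begin{example}
Let $X$ be centered with finite variance, and let $\nu(dy)=e^{-y^\rho}dy$ on $(1,\infty)$, where $0<\rho<1$. Take $b=\sqrt T$. Since $f(x)\sim\delta e^{-x^\rho}$, property (I) is equivalent to $T(x)=o(x^{2-2\rho})$. For $0<y\le x/2$ we have $x^\rho-(x-y)^\rho\le\rho y^\rho$, so Chebyshev's inequality gives
\[
J_K=O\Big(T\,\nu\big(y<-K\sqrt T\big)+T\int_{K\sqrt T}^\infty e^{-(1-\rho)y^\rho}dy\Big)=O(K^{-2}).
\]
Hence \eqref{eq:main} holds if and only if $T(x)=o(x^{2-2\rho})$. For $\rho\ge1/2$ the linear region is too large, and we recover the boundary found for random walks in \cite{Nagaev}.
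\end{example}

\begin{example}
Let $1<p<2$ and $L=\log\log$, and let $X$ be centered with
\[
\nu(dy)=y^{-4}\,\ind_{\{y>1\}}\,dy+|y|^{-1-p}L(|y|)^{-1}\,\ind_{\{y<-e^e\}}\,dy .
\]
Put $a(t)=(t/L(t))^{1/p}$. Then $X_t/a(t)$ converges in law to a spectrally negative $p$-stable variable, whose support is $\RR$. Take $T(x)=x^p$, and $b(x)=xL(x)^{-1/p}$ for large $x$. Condition~\ref{cond:setting}(2) and (I) hold. So does (J), since $J_K(x)=O(x^p\nu(|y|>Kb(x)))=O(K^{-p})$ as $x\to\infty$.

Let $n=[L(x)^{1/(p-1)}]$. Then $a(x^p/n)\sim x/n$, so $\PP(x/n<X_{x^p/n}<2x/n)\ge c$ for some $c>0$ and all large $x$. Independence of increments gives
\[
\PP(x<X_{x^p}<2x)\ge c^{\,n}=x^{-o(1)} .
\]
The limit \eqref{eq:main} would make this probability $O(x^{p-3})$. Hence \eqref{eq:main} fails.
\end{example}

\smallskip
\noindent{\it\textbf{Organization of this paper.}}
Section~\ref{sec:aux} contains estimates for the truncated process and for the L\'evy measure. Section~\ref{sec:proofs} derives Theorem~\ref{thm:main} and its corollaries from two lemmas. Its subsections prove these lemmas and Theorem~\ref{thm:rw}.

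\medskip
\noindent\textbf{Notation.}
We write $[x]$ for the integer part of $x$, $x^\pm=\max\{\pm x,0\}$, and $\Lambda(h)=\nu(|y|>h)$. The symbol $\asymp$ means that the ratio of the two sides stays between two positive constants. Unspecified limits are taken as $x\to\infty$.

\section{Auxiliary results}\label{sec:aux}

Condition~\ref{cond:setting} is in force from now on. It implies
\begin{equation}\label{eq:T}
T(z)\ge\vartheta\,T(x)\quad\text{whenever }z\ge\vartheta x\text{ and }0<\vartheta\le1 .
\end{equation}
For $h>0$, let $M^h$ be the process obtained from $X$ by deleting the jumps of modulus greater than $h$. It is independent of the deleted jumps. The variable $M^h_s$ has mean $s\gamma(h)$ and variance $sV(h)$, where
\[
\gamma(h)=\gamma+\int y\big(\ind_{\{|y|\le h\}}-\ind_{\{|y|\le1\}}\big)\,\nu(dy),\qquad
V(h)=\sigma^2+\int_{|y|\le h}y^2\,\nu(dy).
\]
The first proposition is a continuous-time form of \cite[Lemma 2.1]{DDS}.

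\begin{proposition}\label{prop:trunc}
We have $\lambda_K:=\limsup_{x\to\infty}T(x)\Lambda(Kb(x))\to0$ as $K\to\infty$. There is a constant $c_0$ such that, for all large $x$, all $h\ge b(x)$ and all $s>0$, with $u=s/T(x)$,
\begin{equation}\label{eq:moments}
\EE\big[e^{|M^h_s|/h}\big]\le2e^{c_0u},\qquad \EE\big[(M^h_s/h)^2\big]\le c_0(u+u^2).
\end{equation}
\end{proposition}

\begin{proof}
We use the following consequence of \cite[Theorem 8.7]{Sato}. If infinitely divisible laws with triplets $(\gamma_n,\sigma_n^2,\nu_n)$ converge weakly, then $|\gamma_n|+\sigma_n^2+\int(1\wedge y^2)\,\nu_n(dy)$ is bounded, and $\sup_n\nu_n(|y|>K)\to0$ as $K\to\infty$.

Write $T=T(x)$ and $b=b(x)$. The law of $X_T/b$ has triplet $(T\gamma(b)/b,\,T\sigma^2/b^2,\,T\nu(b\,\cdot))$. By tightness, every sequence $x_n\to\infty$ has a subsequence along which these laws converge. It follows that $\lambda_K\to0$, and that
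\[
T\big(|\gamma(b)|/b+V(b)/b^2+\Lambda(b)\big)=O(1).
\]
For $h\ge b$ we have $|\gamma(h)|/h\le|\gamma(b)|/b+\Lambda(b)$ and $V(h)/h^2\le V(b)/b^2+\Lambda(b)$. So $T(|\gamma(h)|/h+V(h)/h^2)\le c$ for large $x$, with $c$ independent of $h$. Since $e^r-1-r\le r^2$ for $|r|\le1$, the L\'evy--Khintchine formula gives $\log\EE[e^{\pm M^h_s/h}]\le cu$. Also $\EE[(M^h_s/h)^2]\le cu+c^2u^2$. Take $c_0=\max\{c,c^2\}$.
\end{proof}

Next we replace $f$ by a more regular function. This will give error terms that vanish with $s/T(x)$.

\begin{proposition}\label{prop:g}
Assume {\rm(I)}. There is a continuous positive function $g\sim f$, defined on some half-line $[x_0,\infty)$, with the following property. For every $\eta>0$ and all large $x$,
\begin{equation}\label{eq:lip}
g(z')\le g(z)\exp\{\eta|z-z'|/b(x)\},\qquad z,z'\ge x/3 .
\end{equation}
In particular, for every $R>0$,
\begin{equation}\label{eq:ins}
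\lim_{x\to\infty}\sup_{z\ge x/2}\sup_{|w|\le Rb(x)}\Big|\frac{f(z-w)}{f(z)}-1\Big|=0 .
\end{equation}
\end{proposition}

\begin{proof}
Choose $x_0\ge1$ such that $f(x)>0$ and $b(x)\le x$ for $x\ge x_0$. Put $x_{k+1}=x_k+b(x_k)$, so that $x_k\to\infty$. Let $\log g$ agree with $\log f$ at the points $x_k$ and be affine in between. By (I), the oscillation of $\log f$ on $[x_k,x_{k+1}]$ tends to $0$. Hence $g\sim f$, and the slope of $\log g$ on this interval is $o(1/b(x_k))$.

If the interval meets $[x/3,\infty)$, then $x_k\ge x/6$. Since $b(x)=O(b(x/6))$, the slope is then $o(1/b(x))$, uniformly in such $k$. This proves \eqref{eq:lip}. The limit \eqref{eq:ins} follows because $b(x)=o(x)$.
\end{proof}

Since $b(x)\ge b(1)>0$ for $x\ge1$, the limit \eqref{eq:ins} covers bounded shifts. We now extend (J) to all starting levels above $x/3$, keeping the truncation height fixed.

\begin{proposition}\label{prop:two}
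Assume {\rm(I)} and {\rm(J)}. For every $\eta>0$ there is $K\ge1$ such that, for all large $x$, all $z\ge x/3$ and both $G=g$ and $G\equiv1$,
\begin{equation}\label{eq:two}
\int_{\{|y|>Kb(x),\ z-y\ge x/3\}}G(z-y)\,\nu(dy)\le\frac{\eta}{T(x)}\,G(z).
\end{equation}
\end{proposition}

\begin{proof}
Choose $K\ge1$ with $\lambda_K+\limsup_xJ_K(x)<\eta/30$, and put $h=Kb(x)$. This settles the case $G\equiv1$. For $G=g$, set
\[
A:=\int_{\{|y|>h,\ y\le z/2\}}g(z-y)\,\nu(dy).
\]
For $|y|\le Kb(z)$ we have $g(z-y)\le2g(z)$, by \eqref{eq:lip} at the level $z$. For $|y|>Kb(z)$ we use $g\sim f$ and $T(x)\le3T(z)$. For large $x$ this gives
\[
T(x)A\le\big(2T(x)\Lambda(h)+6J_K(z)\big)g(z)\le\eta g(z)/5 .
\]

It remains to integrate over $z/2<y\le z-x/3$, which we do by exchanging the two jumps. In this range $g(z-y)\le2\nu((z-y-\delta,z-y])$, by \eqref{eq:ins}. If $w\in(z-y-\delta,z-y]$, then $x/3-\delta<w<z/2$ and $y\in(z-w-\delta,z-w]$. Fubini's theorem therefore yields
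\[
\int_{(z/2,\,z-x/3]}g(z-y)\,\nu(dy)\le2\int_{(x/3-\delta,\,z/2)}f(z-w-\delta)\,\nu(dw)\le4A .
\]
The last step uses $x/3-\delta>h$ and $f(z-w-\delta)\le2g(z-w)$, both valid for large $x$. Thus the left side of \eqref{eq:two} is at most $5A$.
\end{proof}

\section{Proofs}\label{sec:proofs}

The proof of Theorem~\ref{thm:main} rests on two lemmas, proved in Sections~\ref{sec:lem1} and~\ref{sec:lem2}. The first says that averaging $g$ along the process increases it very little, provided the process covers at most two thirds of the distance.

\begin{lemma}\label{lem:upper}
Assume {\rm(I)} and {\rm(J)}, and let $C,\eps>0$. For all large $x$, all $0<s\le CT(x)$ and both $G=g$ and $G\equiv1$,
\begin{equation}\label{eq:key}
\EE\Big[G(x-X_s)\,e^{3X_s^+/x};\ X_s\le2x/3\Big]\le G(x)\Big(1+\eps\sqrt{s/T(x)}\Big).
\end{equation}
\end{lemma}

The second is a lower bound that keeps track of paths with two large jumps.

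\begin{lemma}\label{lem:lower}
Assume {\rm(I)}. For all $C>0$ and $K\ge1$,
\[
\liminf_{x\to\infty}\inf_{0<s\le CT(x)}
\frac{\PP(X_s\in x+\D_\delta)}{sf(x)\big(1+\frac{s}{2T(x)}J_K(x)\big)}\ge1-C\lambda_K .
\]
\end{lemma}

The main task is the upper bound in \eqref{eq:main}. We cut the time interval in two, which is a standard device for local estimates. The point here is that one of the two pieces has an average speed at least that of the whole path. By \eqref{eq:T}, this piece stays in the region $s\le CT(x)$. We can therefore argue by induction on time without leaving the region, and no small-steps estimate is required.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Assume (a), and take $s=1$. Uniformly in $|y|\le b(x)$, the probability $\PP(X_1\in x-y+\D_\delta)$ is asymptotic to $f(x)$. By (a) at the level $x-y$, it is also asymptotic to $f(x-y)$. This gives (I). Taking $s=T(x)$ gives the rest of (c).

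Assume (c). Lemma~\ref{lem:lower} with $C=1$ and $s=T(x)$ shows that, whenever $\lambda_K<1$,
\[
1+\tfrac12\limsup_{x\to\infty}J_K(x)\le(1-\lambda_K)^{-1}.
\]
Since $\lambda_K\to0$, we obtain (J), and hence (b).

We now assume (b) and prove (a). Fix $C>0$ and $0<\beta\le C^{-1/2}$, and write
\[
U_s(x):=\PP(x-\delta<X_s\le x).
\]
Choose $x_*>3\max\{x_0,\delta+2\}$ so large that \eqref{eq:key} holds with $\eps=\beta/12$ for $x\ge x_*$, and that
\begin{equation}\label{eq:xstar}
\sup_{|w|\le1}f(x-\delta-w)\le(1+\beta)g(x),\qquad x\ge x_*/3 .
\end{equation}
We shall find $A>0$ such that, for every $\kappa>0$,
\begin{equation}\label{eq:barrier}
U_s(x)\le s\,H(x)\Big(1+\beta\sqrt{s/T(x)}\Big),\qquad
H(x):=\Big(1+\beta+\frac Ax\Big)g(x)+\kappa ,
\end{equation}
on the set $\mathcal D:=\{(s,x):x\ge x_*/3,\ 0<s\le CT(x)\}$.

\medskip
\textbf{Step 1: low levels and short times.}
We use \cite[Corollary 8.9]{Sato}. It states that $s^{-1}\EE[\phi(Y_s)]$ converges, as $s\downarrow0$, to the integral of $\phi$ against the L\'evy measure of a L\'evy process $Y$, for every bounded continuous $\phi$ that vanishes near $0$. In particular,
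\[
a:=\sup_{s>0}s^{-1}\PP(X_s>2)<\infty,\qquad \PP(M^1_s>2)=o(s)\quad\text{as }s\downarrow0 .
\]
Choose $A$ such that $Ag(x)/x\ge a$ on $[x_*/3,x_*]$. Then \eqref{eq:barrier} holds for these $x$, for all $s$ and all $\kappa$.

Next, distinguish whether there are zero, one or at least two jumps of modulus greater than $1$ up to time $s$. By \eqref{eq:xstar}, for all $x\ge x_*/3$,
\[
U_s(x)\le\PP(M^1_s>2)+s\Big((1+\beta)g(x)+\Lambda(1)\PP(|M^1_s|>1)\Big)+s^2\Lambda(1)^2 .
\]
The right side is $(1+\beta)s\,g(x)+o(s)$, with a remainder that does not depend on $x$. So for each $\kappa>0$ there is $s_\kappa>0$ such that \eqref{eq:barrier} holds on $\mathcal D\cap\{s\le s_\kappa\}$.

\medskip
\textbf{Step 2: induction on time.}
Suppose that \eqref{eq:barrier} holds on $\mathcal D\cap\{s\le r\}$. Let $(s,x)\in\mathcal D$ with $r<s\le3r/2$ and $x>x_*$, and put $u=s/T(x)$. Write $s=s_1+s_2$ with $s_1,s_2\in[s/3,2s/3]$. Equal halves would do here, but unequal parts are needed for random walks.

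If $X_s\le x$, then $X_{s_1}\le xs_1/s$ or $X_s-X_{s_1}\le xs_2/s$. Since the increments are independent and stationary,
\begin{equation}\label{eq:split}
U_s(x)\le\EE\big[U_{s_2}(x-X_{s_1});\,X_{s_1}\le xs_1/s\big]
+\EE\big[U_{s_1}(x-X_{s_2});\,X_{s_2}\le xs_2/s\big].
\end{equation}
Consider the first term, and put $z=x-X_{s_1}$ and $v=X_{s_1}^+/x$. On the event in question, $z\ge xs_2/s\ge x/3$. By \eqref{eq:T} we have $CT(z)\ge CT(x)s_2/s\ge s_2$. Thus $(s_2,z)\in\mathcal D$ and $s_2\le r$, so the induction hypothesis applies to $U_{s_2}(z)$.

Moreover $z\ge(1-v)x$ and $T(z)\ge(1-v)T(x)$, where $0\le v\le2/3$. Since $(1-v)^{-3/2}\le e^{3v}$ in this range,
\[
U_{s_2}(z)\le s_2\Big(1+\beta\sqrt{2u/3}\Big)\,e^{3v}\,\Big\{\Big(1+\beta+\frac Ax\Big)g(z)+\kappa\Big\}.
\]
Take expectations and apply Lemma~\ref{lem:upper} at time $s_1$, with $G=g$ and with $G\equiv1$. The second term of \eqref{eq:split} is handled in the same way, with the indices exchanged. Adding the two bounds gives
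\[
U_s(x)\le s\,H(x)\Big(1+\beta\sqrt{2u/3}\Big)\Big(1+\frac{\beta}{12}\sqrt u\Big)\le s\,H(x)\big(1+\beta\sqrt u\big),
\]
because $\beta\sqrt u\le1$ and $\sqrt{2/3}+1/6<1$. Together with Step~1, this proves \eqref{eq:barrier} on $\mathcal D\cap\{s\le3r/2\}$. Starting from $r=s_\kappa$, we obtain \eqref{eq:barrier} on all of $\mathcal D$.

\medskip
\textbf{Step 3: passage to the limit.}
The constants $A$ and $x_*$ do not depend on $\kappa$, so we may let $\kappa\downarrow0$ in \eqref{eq:barrier}. We have $\PP(X_s\in x+\D_\delta)=U_s(x+\delta)$, $T(x+\delta)\ge T(x)$ and $g(x+\delta)\sim f(x)$. Hence
\[
\limsup_{x\to\infty}\sup_{0<s\le CT(x)}\frac{\PP(X_s\in x+\D_\delta)}{sf(x)}\le(1+\beta)\big(1+\beta\sqrt C\big).
\]
Let $\beta\downarrow0$. The matching lower bound follows from Lemma~\ref{lem:lower} on letting $K\to\infty$. This proves \eqref{eq:main} without the shift, for every $C$.

Finally, for $|y|\le Kb(x)$ and large $x$ we have $CT(x)\le2CT(x-y)$. Also $f(x-y)\sim f(x)$ uniformly in such $y$, by \eqref{eq:ins}. The unshifted result at the level $x-y$ now gives (a).
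\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:windows}}]
Taking $t=x/\theta$ in \eqref{eq:windows} gives (a) for every $\delta$. So the conditions are necessary.

Conversely, assume that they hold. A window of one length is covered by finitely many windows of any other length. By \eqref{eq:ins}, it follows that $\nu(x+\D_d)\asymp\nu(x+\D_1)$ for each $d>0$. Hence (J), and with it (a), holds for every window length.

Fix an integer $m\ge1$, and put $d=\delta_0/m$ and $a_j=\nu(x+jd+\D_d)$. Since $b$ is non-decreasing, (a) at the levels $x+jd$ gives
\[
\PP(X_s\in x-y+jd+\D_d)=(1+o(1))\,s\,a_j
\]
uniformly in $j\ge0$, $s\le x/\theta$ and $|y|\le Kb(x)$. Summing over all $j$ settles the case $\delta=\infty$.

For finite $\delta\ge\delta_0$, let $k=[\delta/d]\ge m$. Both $s^{-1}\PP(X_s\in x-y+\D_\delta)$ and $\nu(x+\D_\delta)$ lie between $(1-o(1))\sum_{j<k}a_j$ and $(1+o(1))\sum_{j\le k}a_j$. For large $x$, \eqref{eq:ins} gives $a_k\le2a_j$ whenever $k-m\le j<k$. Thus $a_k\le(2/m)\sum_{j<k}a_j$. The upper limit in \eqref{eq:windows} is therefore at most $2/m$, and $m$ is arbitrary.
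\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:test}}]
Put $h=Kb(x)$. In case (1), $f(x-y)=O(f(x/2))=O(f(x))$ uniformly in $y\le x/2$. Hence $\limsup_xJ_K(x)=O(\lambda_K)$.

In case (2), the range $y<-h$ contributes $O(\lambda_K)$, because $f$ is almost decreasing. Take $K$ so large that $h-\delta\ge\max\{1,h/2\}$ for $x\ge1$. By \eqref{eq:ins}, $f(x-y)\le2\delta^{-1}\int_{y-\delta}^yf(x-w)\,dw$ for large $x$ and $y\le x/2$. Fubini's theorem gives
\begin{align*}
\int_{(h,x/2]}f(x-y)\,\nu(dy)&\le\frac2\delta\int_{h-\delta}^{x/2}f(w)f(x-w)\,dw\\
&\le\frac{2\cdot4^\alpha}{\delta\,h^\alpha x^\alpha}\int_1^{x/2}k(w)k(x-w)\,dw=O\big(h^{-\alpha}f(x)\big).
\end{align*}
Since $T=O(b^\alpha)$, we conclude that $\limsup_xJ_K(x)=O(\lambda_K+K^{-\alpha})$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:gauss}}]
By the equivalence of (b) and (c), it suffices to derive (I) from the unshifted limit. We transfer the usual gradient bound for the Gaussian kernel to $X$.

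Write $X=\sigma B+Y$, where $B$ is a standard Brownian motion and $Y$ is an independent centered L\'evy process. Let $\varphi_s$ be the density of $\sigma B_s$, and let $a^2=\EE[Y_1^2]$. The ratio $|\varphi_1'(z)|/\varphi_2(z-w)$ is bounded by some constant $c$ for $z\in\RR$ and $|w|\le2a$. By scaling,
\[
|\varphi_s'(z)|\le c\,s^{-1/2}\varphi_{2s}(z-w),\qquad z\in\RR,\ |w|\le2a\sqrt s .
\]
Chebyshev's inequality gives $\PP(|Y_{2s}-Y_s|\le2a\sqrt s)\ge1/2$. By independence of increments,
\[
\EE|\varphi_s'(z-Y_s)|\le2c\,s^{-1/2}\,\EE[\varphi_{2s}(z-Y_{2s})].
\]
Integrating over a window, we see that $Q_s(z):=\PP(X_s\in z+\D_\delta)$ satisfies $|Q_s'|\le2c\,s^{-1/2}Q_{2s}$.

Take $s=CT(x)$. By assumption, $Q_s(z)\sim sf(z)$ and $Q_{2s}(z)\sim2sf(z)$ uniformly in $|z-x|\le b(x)$. So for large $x$ we have $|(\log Q_s)'|\le6c/(\sqrt C\,b(x))$ on this interval. It follows that
\[
\limsup_{x\to\infty}\sup_{|y|\le b(x)}\Big|\log\frac{f(x-y)}{f(x)}\Big|\le\frac{6c}{\sqrt C}.
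\]
Letting $C\to\infty$ proves (I).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:upper}}\label{sec:lem1}

We sum over the number of large jumps, as in \cite[Lemmas 2.4 and 2.5]{DDS}. The jumps are ordered so that Proposition~\ref{prop:two} applies to each of them.

Fix $\eta\in(0,1/4]$ and take the corresponding $K$ from Proposition~\ref{prop:two}. Put $h=Kb(x)$, $M=M^h_s$ and $u=s/T(x)\le C$. For large $x$ we have $3/x\le\eta/h$. By \eqref{eq:lip} with $\eta/K$ in place of $\eta$, we also have
\begin{equation}\label{eq:lipG}
G(z')\le G(z)\,e^{\eta|z-z'|/h},\qquad z,z'\ge x/3 .
\end{equation}
Let $\nu_-$ and $\nu_+$ be the restrictions of $\nu$ to $(-\infty,-h)$ and $(h,\infty)$. For $j,k\ge0$ and $m\in\RR$, define
\[
I_{j,k}(m):=\int G\Big(x-m-\sum_{i=1}^{j+k}y_i\Big)\,\ind_{\{m+\sum_iy_i\le2x/3\}}
\prod_{i=1}^{j}\nu_-(dy_i)\prod_{i=j+1}^{j+k}\nu_+(dy_i).
\]
Condition on the numbers of jumps below $-h$ and above $h$. Since $e^{3X_s^+/x}\le e^2$ when $X_s\le2x/3$, the left side of \eqref{eq:key} is at most
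\begin{equation}\label{eq:series}
\EE\big[e^{3M^+/x}I_{0,0}(M)\big]+e^2\sum_{j+k\ge1}\frac{s^{j+k}}{j!\,k!}\,\EE\big[I_{j,k}(M)\big].
\end{equation}

We claim that
\begin{equation}\label{eq:Ijk}
I_{j,k}(m)\le e^{\eta|m|/h}\big(\eta/T(x)\big)^{j+k}G(x).
\end{equation}
Put $z_0=x+m^-$ and $z_i=z_{i-1}-y_i$. The argument of $G$ in $I_{j,k}(m)$ is $z_{j+k}-m^+$, and it is at least $x/3$ on the domain of integration. The negative jumps come first, so
\[
x\le z_0\le\dots\le z_j\quad\text{and}\quad z_j\ge\dots\ge z_{j+k}\ge x/3 .
\]
Thus every $z_i$ is at least $x/3$. By \eqref{eq:lipG}, the integrand is at most
\[
e^{\eta m^+/h}\,G(z_{j+k})\prod_{i=1}^{j+k}\ind_{\{z_i\ge x/3\}} .
\]
Integrate over $y_{j+k},\dots,y_1$ in this order. By \eqref{eq:two}, the integral over $y_i$ replaces $G(z_i)$ by at most $\eta G(z_{i-1})/T(x)$. Finally $G(z_0)\le e^{\eta m^-/h}G(x)$, by \eqref{eq:lipG}. This proves \eqref{eq:Ijk}.

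Consequently, \eqref{eq:series} is at most
\[
G(x)\Big\{\EE\big[e^{2\eta|M|/h}\big]+e^2\big(e^{2\eta u}-1\big)\EE\big[e^{|M|/h}\big]\Big\}.
\]
For $r\ge0$ we have $e^{2\eta r}\le1+2\eta re^{r/2}$. The Cauchy--Schwarz inequality and \eqref{eq:moments} then bound the expression in braces by
\[
1+2\eta\sqrt{2c_0(u+u^2)e^{c_0u}}+2e^{2+c_0u}\big(e^{2\eta u}-1\big)\le1+c_1\eta\sqrt u .
\]
Here $c_1$ depends only on $c_0$ and $C$, and not on $\eta$ or $K$. Choosing $\eta\le\eps/c_1$ completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:lower}}\label{sec:lem2}

Fix $R\ge1$ and put $h=Kb(x)$. For large $x$ we have $x/2-Rh>h$. By \eqref{eq:ins}, there is $\eps_x\to0$ such that $f(z-w)\ge(1-\eps_x)f(z)$ for all $z\ge x/2$ and $|w|\le Rh$. By \eqref{eq:moments} and Markov's inequality,
\begin{equation}\label{eq:q}
q:=e^{-s\Lambda(h)}\,\PP\big(|M^h_s|\le Rh\big)\ge1-CT(x)\Lambda(h)-2e^{c_0C-R}.
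\end{equation}
We exhibit two disjoint subevents of $\{X_s\in x+\D_\delta\}$. On both of them $|M^h_s|\le Rh$.
\begin{itemize}
\item Exactly one jump of modulus greater than $h$ occurs by time $s$, and it lies in $x-M^h_s+\D_\delta$. This event has probability at least $q(1-\eps_x)\,sf(x)$.
\item Exactly two such jumps occur. The earlier one, $y$, satisfies $y\le x/2$, and the later one lies in $x-y-M^h_s+\D_\delta$. This event has probability at least
\[
q(1-\eps_x)\,\frac{s^2}{2}\int_{\{|y|>h,\ y\le x/2\}}f(x-y)\,\nu(dy)
=q(1-\eps_x)\,sf(x)\,\frac{s}{2T(x)}J_K(x).
\]
\end{itemize}
In both cases the target window lies in $(h,\infty)$, because $x/2-Rh>h$. Add the two bounds, let $x\to\infty$, and then let $R\to\infty$.\qed

\subsection{Proof of Theorem~\ref{thm:rw}}

We repeat the proof of Theorem~\ref{thm:main} with $S$ in place of $X$ and with integer times. Propositions~\ref{prop:g} and~\ref{prop:two} and the limit $\lambda_K\to0$ are statements about $\nu$, so they remain available. The changes are as follows.

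\begin{itemize}
\item \textsl{Truncation.} Let $\xi_i$ be the steps of $S$, and put $\widehat M_n=\sum_{i\le n}\xi_i\ind_{\{|\xi_i|\le h\}}$. Then
\[
\EE\big[e^{\pm\widehat M_n/h}\big]\le\exp\Big\{n\int_{|y|\le h}(e^{\pm y/h}-1)\,\nu(dy)\Big\}=\EE\big[e^{\pm M^h_n/h}\big],
\]
and $\EE[\widehat M_n^2]\le nV(h)+n^2\gamma(h)^2=\EE[(M^h_n)^2]$. Hence the bounds \eqref{eq:moments}, with $u=s/T(x)$, hold for $\widehat M_n$ whenever $0\le n\le s$.

\item \textsl{Lemma~\ref{lem:upper}.} The positions of $j$ steps below $-h$ and $k$ steps above $h$ can be chosen in at most $s^{j+k}/(j!\,k!)$ ways. The other steps lie in $[-h,h]$, so their sum equals their truncated sum. Dropping this restriction on them gives \eqref{eq:series}, with $j+k\le s$ and with $\widehat M_{s-j-k}$ in place of $M$. The rest of the proof is unchanged.

\item \textsl{Lemma~\ref{lem:lower}.} The factor $s^2/2$ becomes $\binom s2$. The factor $q$ becomes the probability that the remaining steps lie in $[-h,h]$ and have sum in $[-Rh,Rh]$. By a union bound, this probability obeys the lower bound in \eqref{eq:q}. So the lemma holds with $\frac{s-1}{2T(x)}$ in place of $\frac{s}{2T(x)}$.

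\item \textsl{Sufficiency.} In Step~1 take $a=1$ and $s_\kappa=1$. This is allowed because $U_s\le1\le s$, and because $U_1(x)=f(x-\delta)\le(1+\beta)g(x)$ by \eqref{eq:xstar}. In Step~2, for $s\ge2$, take $s_1=[s/2]$ and $s_2=s-s_1$. Both lie in $[s/3,2s/3]$. Step~3 is unchanged.

\item \textsl{Necessity.} The case $n=1$ of the asserted limit gives (I). Next apply the modified Lemma~\ref{lem:lower} with $s=[T(x)]+2$ and $C=3$. Since $s-1\ge T(x)$, we get $1+\frac12\limsup_xJ_K(x)\le(1-3\lambda_K)^{-1}$ for large $K$. This gives (J).\qed
\end{itemize}

\end{document}
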